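\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathabx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Th}{\mathrm{Th}}
\newcommand{\TP}{\mathrm{TP}_2}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Convolution powers and the model theory of group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berenstein, Gannon and Song proved that the formula
$d(x*y,z)\dotdiv\frac12$ has $\TP$, and that $d(x*y,y)$ has $\IP$, in the
convolution algebra $(L^1(G),*)$ under various hypotheses on the subgroups of
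$G$. We give one short argument which proves this for every infinite locally
compact group. It replaces subgroups by the convolution powers of a single
probability density. In particular, it settles the cases of infinite amenable
groups and of Tarski monsters, which they left open. We also give short proofs of
their transfer principles and of their embedding theorem for connected abelian
Lie groups.
\end{abstract}

\maketitle

\section{Introduction}

As a Banach lattice, the space $L^1(G)$ of a locally compact group is stable.
The central result of Berenstein, Gannon and Song \cite{BGS} is that, for many
groups, its expansion by convolution is very far from stable: the formula
$d(x*y,z)\dotdiv\frac12$ has $\TP$ and the formula $d(x*y,y)$ has $\IP$. Their
theorems cover discrete groups with a suitable array of cosets of amenable
subgroups, discrete groups with an infinite abelian subgroup, and locally compact
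groups of unbounded exponent. In each case the witnesses are averages over pieces
of subgroups, so one has to find subgroups of the right kind first.

We show that no subgroups are needed. The same formulas have $\TP$ and $\IP$ as
soon as $G$ is infinite (Theorem \ref{thm:main}). The reason is that every such
$G$ carries a probability density $u$ whose first $n$ convolution powers are
almost disjoint (Lemma \ref{lem:powers}). These powers behave like the positive
integers, even if $G$ has bounded exponent, and we may apply the Chinese remainder
theorem to the exponents. The whole proof consists of that lemma, two estimates,
and compactness. It treats discrete and non-discrete groups together, and it
answers Questions 4.17 and 4.18 of \cite{BGS}.

Two ideas are borrowed. Averaging along arithmetic progressions with distinct prime
differences is the device of \cite[Theorem 4.26]{BGS}, where it is applied to the
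powers of a group element. Measures with mutually singular convolution powers are
classical on non-discrete abelian groups, where they are built on independent
sets; see Hewitt and Kakutani \cite{HK} and \cite[Chapter 5]{Rudin}.
Lemma \ref{lem:powers} is an approximate analogue which holds in every infinite
group.

Finally, we shorten the proofs of two other principal results of \cite{BGS}. These
are the transfer of elementary equivalence and elementary inclusions between
discrete groups and their algebras (Theorems \ref{thm:down} and \ref{thm:up}), and
the embedding of the algebra of a connected abelian Lie group into an ultraproduct
of algebras of finite cyclic groups (Theorem \ref{thm:embed}). Sections
\ref{sec:lines}, \ref{sec:transfer} and \ref{sec:embed} are independent of each
other, and none of the proofs uses a result of \cite{BGS}.

\section{Preliminaries}

For continuous logic we follow \cite{BBHU}. Our conventions are these.
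\begin{enumerate}
\item Locally compact groups are Hausdorff and come with a left Haar measure
$\mu$. On a discrete group $\mu$ is the counting measure, and we write $\ell^1(G)$
for $L^1(G)$.
\item As in \cite{BGS}, $(L^1(G),*)$ is the real Banach lattice $L^1(G)$ expanded
by the product $(f*g)(x)=\int f(y)g(y^{-1}x)\,d\mu(y)$. Variables range over the
unit ball, on which $d(f,g)=\norm{f-g}$ takes values in $[0,2]$.
\item We write $f^+=f\vee0$ and $f^-=(-f)^+$. The indicator of a set $X$ is
$\one_X$, and $\one_a=\one_{\{a\}}$. We put $[N]=\{1,\dots,N\}$ and
$r\dotdiv s=\max\{r-s,0\}$.
\item A \textbf{density} is an element $u\geq0$ of $L^1(G)$ with $\norm u=1$. For
$l\geq1$, its $l$-th convolution power is written $u^l$.
\end{enumerate}
Convex combinations and convolutions of densities are densities. If $f$ and $g$
vanish outside compact sets $K$ and $L$, then $f*g$ vanishes outside $KL$. We use
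the compactness theorem \cite[Section 5]{BBHU} in its approximate form.

\begin{fact}[Compactness]\label{fact:compact}
Let $M$ be a metric structure and let $\Sigma$ be a set of conditions
$\varphi=0$ involving new constants. Suppose that for each finite
$\Sigma_0\subseteq\Sigma$ and each $\epsilon>0$, the constants can be interpreted
in $M$ so that the conditions in $\Sigma_0$ hold to within $\epsilon$. Then
$\Sigma$ is realized in a model of $\Th(M)$.
\end{fact}

\section{Dividing lines}\label{sec:lines}

This section contains the proof of the main theorem. Before \cite{BGS}, instability
was known for $(L^1(\mathbb R),*)$ by work of Berenstein and for
$(\ell^1(\mathbb Z),*)$ by work of Farah, Hart and Sherman, and Khanaki had asked
whether the latter algebra has $\IP$; see \cite[Section 4]{BGS} for this history.
We use the same definitions as that paper.

\begin{definition}
Let $T$ be a complete continuous theory and $\varphi(\bar x,\bar y)$ a formula.
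All parameters below are taken from models of $T$.
\begin{enumerate}
\item $\varphi$ has $\mathbf{TP_2}$ if there are $k$ and
$(\bar b_{i,j})_{i,j<\omega}$ such that each row
$\{\varphi(\bar x,\bar b_{i,j})=0:j<\omega\}$ is $k$-inconsistent, while for each
$\eta\in\omega^\omega$ the path
$\{\varphi(\bar x,\bar b_{i,\eta(i)})=0:i<\omega\}$ is satisfiable.
\item $\varphi$ has $\mathbf{IP}$ if there are $0<r<s$ such that, for each $n$,
there are $(\bar a_i)_{i\in[n]}$ and $(\bar b_K)_{K\subseteq[n]}$ with
$\varphi(\bar a_i,\bar b_K)\leq r$ for $i\in K$ and
$\varphi(\bar a_i,\bar b_K)\geq s$ for $i\notin K$.
\end{enumerate}
\end{definition}

\subsection{Almost disjoint powers}
We look for a random walk on $G$ whose position reveals, with high probability,
how many steps it has taken.

\begin{example}
Let $G=\bigoplus_{i<\omega}\mathbb Z/2\mathbb Z$ and let $u$ be uniform on $N$
basis vectors. If $N$ is much larger than $l^2$, a walk of $l$ steps rarely repeats
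a step. So $u^l$ is concentrated on the vectors with exactly $l$ non-zero entries.
\end{example}

In a general group, randomly chosen elements can play the role of the basis.

\begin{lemma}\label{lem:powers}
Let $G$ be an infinite locally compact group, $n\geq1$ and $\epsilon>0$. There are
a density $u$ and pairwise disjoint Borel sets $E_1,\dots,E_n\subseteq G$ such that
$\int_{E_l}u^l\,d\mu>1-\epsilon$ for every $l\in[n]$.
\end{lemma}

\begin{proof}
Fix $N>n^2/\epsilon$. Let $W$ be the finite set of pairs
$(s,t)\in[N]^l\times[N]^k$, for $1\leq k<l\leq n$, in which the entries of $s$ are
distinct. We first find $a_1,\dots,a_N\in G$ such that
\begin{equation}\label{eq:words}
a_{s_1}\cdots a_{s_l}\neq a_{t_1}\cdots a_{t_k}\qquad\text{for all }(s,t)\in W.
\end{equation}
Choose the $a_i$ independently and uniformly from a finite set $X\subseteq G$ with
$|X|>|W|$. If $(s,t)\in W$, some index $i$ occurs exactly once in $s$ and not at
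all in $t$. Once the other $a_j$ are fixed, at most one value of $a_i$ makes the
two products equal. Hence \eqref{eq:words} fails with probability at most
$|W|/|X|<1$, and a good choice exists.

Since multiplication is continuous and $W$ is finite, there is a compact
neighborhood $V$ of the identity such that
\begin{equation}\label{eq:sets}
(a_{s_1}V)\cdots(a_{s_l}V)\ \cap\ (a_{t_1}V)\cdots(a_{t_k}V)=\emptyset
\qquad\text{for all }(s,t)\in W.
\end{equation}
Put $u_i=\one_{a_iV}/\mu(V)$ and $S=\bigcup_ia_iV$. Writing $S^l$ for the compact
set of products of $l$ elements of $S$, let
\[
u=\frac1N\sum_{i=1}^Nu_i,\qquad E_l=S^l\setminus\bigcup_{1\leq k<l}S^k.
\]
The sets $E_l$ are pairwise disjoint, and $u^l$ is the average of the densities
$u_{s_1}*\dots*u_{s_l}$ over $s\in[N]^l$. By \eqref{eq:sets}, such a density
vanishes outside $E_l$ whenever the entries of $s$ are distinct. The proportion of
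$s$ with a repeated entry is at most $\binom l2/N<\epsilon$.
\end{proof}

\subsection{The main theorem}
We now average the powers of $u$ along arithmetic progressions.

\begin{theorem}\label{thm:main}
Let $G$ be an infinite locally compact group, discrete or not. Then
$d(x*y,z)\dotdiv\frac12$ has $\TP$ and $d(x*y,y)$ has $\IP$ with respect to
$\Th(L^1(G),*)$.

More precisely, some model of this theory contains pairwise commuting positive
elements $(g_{i,j})_{i,j<\omega}$ and $(h_\eta)_{\eta\in\omega^\omega}$ of norm one
such that
\begin{enumerate}
\item[(a)] $d(g_{i,j},g_{i,j'})=2$ whenever $j\neq j'$;
\item[(b)] $h_\eta*g_{i,0}=g_{i,j}$ whenever $\eta(i)=j$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with the second statement. Fix $k\geq1$ and $\epsilon>0$. By Fact
\ref{fact:compact}, it is enough to find commuting densities in $L^1(G)$ which
satisfy (a) and (b) to within $4\epsilon$ for $i,j,j'<k$.

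Take distinct primes $p_0,\dots,p_{k-1}\geq k$, let $P$ be their product, and fix an
integer $m>2P/\epsilon$. Let $u,E_1,\dots,E_n$ be given by Lemma \ref{lem:powers}
for $\epsilon$ and $n=(m+1)P$. For each $\eta$, the Chinese remainder theorem gives
$t_\eta\in[P]$ with $t_\eta\equiv\eta(i)\pmod{p_i}$ for all $i<k$. Define
\[
g_{i,j}=\frac1m\sum_{r=1}^mu^{rp_i+j}\quad(i,j<k),\qquad h_\eta=u^{t_\eta}.
\]
These are densities, all the exponents lie in $[n]$, and they commute because they
are polynomials in $u$.

For (a), fix $i<k$. The sets $F_j=\bigcup_{r=1}^mE_{rp_i+j}$, for $j<k$, are
pairwise disjoint since $k\leq p_i$. The density $g_{i,j}$ has mass greater than
$1-\epsilon$ on $F_j$, and so has mass less than $\epsilon$ elsewhere. Thus for
$j\neq j'$,
\[
d(g_{i,j},g_{i,j'})\geq\int_{F_j}(g_{i,j}-g_{i,j'})\,d\mu
+\int_{F_{j'}}(g_{i,j'}-g_{i,j})\,d\mu>2-4\epsilon.
\]
For (b), let $i,j<k$ and $\eta(i)=j$. Then $t_\eta=qp_i+j$ with $0\leq q\leq P$, so
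\[
d(h_\eta*g_{i,0},g_{i,j})
=\frac1m\Bigl\lVert\sum_{r=q+1}^{q+m}u^{rp_i+j}-\sum_{r=1}^{m}u^{rp_i+j}\Bigr\rVert
\leq\frac{2q}m<\epsilon.
\]
This proves the second statement.

Now work in a model where (a) and (b) hold exactly, and consider the array of
conditions $d(x*g_{i,0},g_{i,j})\dotdiv\frac12=0$. By (b), $h_\eta$ realizes the
path $\eta$. By (a) and the triangle inequality, each row is $2$-inconsistent. This
is $\TP$.

Finally, let $R\subseteq\omega\times\omega$ be any relation. Put $\eta_c(i)=0$ if
$(c,i)\in R$, and $\eta_c(i)=1$ otherwise. By (a) and (b),
\begin{equation}\label{eq:R}
d(h_{\eta_c}*g_{i,0},g_{i,0})=
\begin{cases}0&\text{if }(c,i)\in R,\\ 2&\text{if }(c,i)\notin R.\end{cases}
\end{equation}
Taking $R=\{(c,i):c\in K_i\}$, where $(K_i)_{i<\omega}$ lists the finite subsets of
$\omega$, gives $\IP$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} contains Theorems 4.6, 4.8 and 4.26, Corollary 4.12 and
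Proposition 4.14 of \cite{BGS}, with the same formulas. Indeed, each of their
hypotheses forces $G$ to be infinite. In Theorems 4.6 and 4.8 this is because $G$
must contain arbitrarily many disjoint cosets. Our hypothesis cannot be weakened:
for finite $G$ the unit ball is compact, so the theory is stable.
\end{remark}

Taking $R$ to be the order of $\omega$ in \eqref{eq:R} shows that $d(x*y,y)$ is
unstable for every infinite $G$. The same holds for $d(x,x*y)$, as the witnesses
commute. This recovers Propositions 4.2, 4.23 and 4.25 of \cite{BGS}. For
non-discrete groups and for infinite discrete amenable groups, the proofs there
place the witnesses to instability in $L^1(G)$ itself. Ours come from compactness,
which suggests the following.

\begin{question}
If $G$ is any infinite discrete group, are there sequences $(f_m)$ and $(g_n)$ in
the unit ball of $\ell^1(G)$ for which the two iterated limits of
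$d(f_m*g_n,g_n)$ exist and differ?
\end{question}

\section{Definability of atoms and transfer theorems}\label{sec:transfer}

In this section groups are discrete. We reprove Theorem 3.16, Corollary 3.17,
Proposition 3.21 and Theorem 3.22 of \cite{BGS}.

\subsection{From algebras to groups}
As in \cite{BGS}, we recover $G$ from the set of atoms
$\mathcal A=\{\one_a:a\in G\}$, on which $\one_a*\one_b=\one_{ab}$. That paper
defines $\mathcal A$ from the lattice structure alone. If the product may be used,
one formula is enough.

\begin{lemma}\label{lem:atoms}
Let $\theta(x)=\inf_y\sup_zd(x^+*y*z,z)$. In every $\ell^1(G)$, the formula $\theta$
vanishes on $\mathcal A$, and $d(f,\mathcal A)\leq2\theta(f)$ whenever
$\norm f\leq1$.
\end{lemma}

\begin{proof}
For $x=\one_a$, take $y=\one_{a^{-1}}$. For the inequality, take $z=\one_e$ and
evaluate at $e$. Since $(f^+*y)(e)\leq\sup_af^+(a)$ when $\norm y\leq1$, we get
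$\theta(f)\geq1-\sup_af^+(a)$. On the other hand,
$d(f,\one_a)=1-f(a)+\norm f-|f(a)|\leq2-2f^+(a)$.
\end{proof}

\begin{theorem}\label{thm:down}
If $(\ell^1(G),*)\equiv(\ell^1(H),*)$, then $G\equiv H$. If $G$ is a subgroup of $H$
and $(\ell^1(G),*)\preceq(\ell^1(H),*)$, then $G\preceq H$.
\end{theorem}

\begin{proof}
It is enough to assign to each group formula $\varphi(\bar x)$ a Lipschitz formula
$\hat\varphi(\bar x)$ whose value at $(\one_{a_1},\dots,\one_{a_n})$ is $0$ if
$\varphi(\bar a)$ holds and $1$ otherwise. Neither the formula nor its Lipschitz
bound will depend on the group. Translate an equation $s=t$ as $\frac12d(s,t)$,
with $*$ for the group product, and translate negation and conjunction by
$1-(\cdot)$ and $\max$. If $\hat\varphi(\bar x,y)$ is $L$-Lipschitz, Lemma
\ref{lem:atoms} gives
\[
\inf_{y\in\mathcal A}\hat\varphi(\bar x,y)
=\inf_y\bigl(\hat\varphi(\bar x,y)+2L\theta(y)\bigr).
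\]
The right side is $L$-Lipschitz in $\bar x$ and translates $\exists y\,\varphi$.
\end{proof}

\subsection{From groups to algebras}
The converse is false in general \cite[Theorem 3.27]{BGS}. For $\omega$-saturated
groups it follows from a direct back-and-forth, in the spirit of the work of
Goldbring and Harrison-Trainor on group von Neumann algebras \cite{GHT}.

\begin{theorem}\label{thm:up}
Let $G$ and $H$ be $\omega$-saturated groups. If $G\equiv H$, then
$(\ell^1(G),*)\equiv(\ell^1(H),*)$. If $G\preceq H$, then
$(\ell^1(G),*)\preceq(\ell^1(H),*)$.
\end{theorem}

\begin{proof}
Let $\sigma$ be a finite partial elementary map from $G$ to $H$. For $f$ supported
in its domain, put $\sigma f=\sum_af(a)\one_{\sigma(a)}$. We show by induction on
$\varphi$ that
\[
\varphi^{\ell^1(G)}(\bar f)=\varphi^{\ell^1(H)}(\sigma\bar f)
\]
for all such $\sigma$ and $\bar f$. The map $\sigma$ extends to an isomorphism
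between the subgroups generated by its domain and its range, and hence between
their convolution algebras. This handles atomic formulas, and connectives are
immediate. In a quantifier we may restrict to finitely supported functions, since
they are dense in the unit ball. By saturation, $\sigma$ can be extended so that
its domain, or its range, contains any given finite set. So by induction the infima
(or suprema) on the two sides are taken over the same set of values.

For the first statement, let $\sigma$ be empty. For the second, let $\sigma$ range
over the finite restrictions of the inclusion and use density again.
\end{proof}

\section{Embedding abelian Lie groups}\label{sec:embed}

We prove Theorem 5.8 and Corollary 5.9 of \cite{BGS} together. Fine grids and
distinct primes are used there as well, and finite approximation of locally compact
abelian groups goes back at least to work of Gordon (see \cite{Zlatos}). The
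simplification is to integrate a function over the cells of the grid instead of
sampling it. This gives linear contractions defined on all of $L^1(G)$.

\begin{fact}[{\cite[Section I.3]{BtD}}]\label{fact:lie}
A connected abelian Lie group is isomorphic to a finite product $\prod_jG_j$ in
which each $G_j$ is $\mathbb R$ or $\mathbb R/\mathbb Z$.
\end{fact}

\begin{theorem}\label{thm:embed}
Let $G$ be a connected abelian Lie group and $D$ a non-principal ultrafilter on the
positive integers. There are finite cyclic groups $H_n$ and a linear isometry
$\Phi\colon L^1(G)\to\prod_D\ell^1(H_n)$ which preserves $\wedge$, $\vee$ and $*$.
\end{theorem}

\begin{proof}
Write $G=\prod_jG_j$ as in Fact \ref{fact:lie}. Given $n$, choose distinct primes
$q_j>n$, so that $H_n=\prod_j\mathbb Z/q_j\mathbb Z$ is cyclic. Put
$w_j=\sqrt{q_j}$ if $G_j=\mathbb R$, and $w_j=q_j$ otherwise. Define
$\pi_n\colon G\to H_n$ and $T_n\colon L^1(G)\to\ell^1(H_n)$ by
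\[
\pi_n(x)=\bigl(\lfloor w_jx_j\rfloor\bmod q_j\bigr)_j,\qquad
(T_nf)(s)=\int_{\pi_n^{-1}(s)}f\,d\mu.
\]
Each $T_n$ is a positive linear contraction which preserves the norm of positive
elements. Hence so is $\Phi(f)=[T_nf]_D$.

\begin{claim}
For every $f$ we have $|\Phi(f)|=\Phi(|f|)$. Consequently $\Phi$ preserves
$\wedge$, $\vee$ and the norm.
\end{claim}

By continuity of $\Phi$ and inner regularity of $\mu$, we may assume that $f^+$ and
$f^-$ vanish outside disjoint compact sets $K$ and $L$. For large $n$, each real
coordinate of each $x\in K\cup L$ satisfies $|\lfloor w_jx_j\rfloor|<q_j/2$. Then
two points of $K\cup L$ with the same image under $\pi_n$ are within $1/\sqrt n$ in
every coordinate. Since $K$ and $L$ are at positive distance, $\pi_n(K)$ and
$\pi_n(L)$ are disjoint for large $n$. For such $n$ we have
$|T_nf|=T_nf^++T_nf^-=T_n|f|$, as required.

\begin{claim}
For all $f,g$ we have $\Phi(f*g)=\Phi(f)*\Phi(g)$.
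\end{claim}

Write $\tau_xg(y)=g(y-x)$, and for fixed $n$ let
$x'=(\lfloor w_jx_j\rfloor/w_j)_j\in G$. Then $\pi_n(x'+y)=\pi_n(x)+\pi_n(y)$, so
$T_n\tau_{x'}g=\one_{\pi_n(x)}*T_ng$. Using this and Fubini's theorem,
\[
T_nf*T_ng=\int f(x)\,T_n\tau_{x'}g\,d\mu(x),\qquad
T_n(f*g)=\int f(x)\,T_n\tau_xg\,d\mu(x).
\]
The difference has norm at most $\norm f\sup_x\norm{\tau_{x-x'}g-g}$. This tends to
$0$ as $n\to\infty$, because $x-x'\to0$ uniformly in $x$ and translation is
continuous in $L^1(G)$.
\end{proof}

\begin{thebibliography}{BBHU08}

\bibitem[BBHU08]{BBHU}
I. Ben Yaacov, A. Berenstein, C. W. Henson and A. Usvyatsov,
\emph{Model theory for metric structures}, Model theory with applications to
algebra and analysis, Vol.~2, London Math. Soc. Lecture Note Ser. 350, Cambridge
University Press, 2008, 315--427.

\bibitem[BGS26]{BGS}
A. Berenstein, K. Gannon and S. Song, \emph{Model theory of convolution algebras},
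arXiv:2608.04308 (2026).

\bibitem[BtD85]{BtD}
T. Br\"ocker and T. tom Dieck, \emph{Representations of compact Lie groups},
Graduate Texts in Mathematics 98, Springer, 1985.

\bibitem[GHT24]{GHT}
I. Goldbring and M. Harrison-Trainor, \emph{Back-and-forth equivalent group von
Neumann algebras}, arXiv:2403.16181 (2024).

\bibitem[HK60]{HK}
E. Hewitt and S. Kakutani, \emph{A class of multiplicative linear functionals on the
measure algebra of a locally compact Abelian group}, Illinois J. Math. 4 (1960),
553--574.

\bibitem[Rud62]{Rudin}
W. Rudin, \emph{Fourier analysis on groups}, Interscience, 1962.

\bibitem[Zla14]{Zlatos}
P. Zlato\v s, \emph{Gordon's conjectures: Pontryagin--van Kampen duality and the
Fourier transform in hyperfinite setting}, arXiv:1409.6128 (2014).

\end{thebibliography}

\end{document}
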